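\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\da}{\dagger}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title[Resistive state in a long wire]{The resistive state in a long
superconducting wire:\\ Periodic states far from bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the time-dependent Ginzburg--Landau model of a thin wire fed with
a direct current through normal contacts. Its oscillating states have so far
been constructed only at small amplitude, next to a Hopf bifurcation. We prove
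that a long wire has a time-periodic state at every current that exceeds the
depairing current by a fixed margin and leaves the normal state unstable. Away
from onset the amplitude is of order one and every stationary state is
unstable. The order parameter of the periodic state vanishes exactly once in
each half period, at the midpoint. When the conductivity is at least $1/2$, we
also construct a stationary state that fills the wire at every current up to
the depairing current. No numerical input is used.
\end{abstract}
\maketitle

\section{Introduction}

A thin superconducting wire that carries a direct current need not come to
rest. For some currents and temperatures its order parameter oscillates and
drops to zero at regular intervals. Each such event, a \emph{phase slip},
relaxes the phase difference along the wire by $2\pi$. These oscillations were
found numerically by Kramer and Baratoff \cite{KB}, and they are central to
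the theory of the resistive state \cite{IK}. Our purpose is to prove that, in
a long wire between normal contacts, they exist far beyond their onset.

The model is the one-dimensional time-dependent Ginzburg--Landau system
\begin{equation}\label{gl}
\begin{gathered}
\psi_t+i\phi\psi=\psi_{xx}+\Gamma\psi-|\psi|^2\psi,\qquad
\im(\bar\psi\psi_x)-\sigma\phi_x=I,\\
\psi(\pm1,t)=0,\qquad \phi(0,t)=0 .
\end{gathered}
\end{equation}
Here $\psi$ is the order parameter, $\phi$ the electric potential, $I>0$ the
current and $\sigma>0$ the normal conductivity, and $\Gamma>0$ measures how
far the temperature lies below its critical value. The system is invariant
under constant changes of phase and under the PT reflection
$\psi^\da(x)=\overline{\psi(-x)}$. A solution is \emph{stationary} if it has
the form $e^{i\Omega t}v(x)$, and \emph{PT-symmetric} if $\psi=\psi^\da$. The
normal state $\psi=0$ is linearly unstable exactly when
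$\Gamma>\Gamma_1(I):=\re\lambda_1$, where $\lambda_1,\lambda_2,\dots$ are the
eigenvalues of
\begin{equation}\label{eig}
z''+i(I/\sigma)xz=-\lambda z,\qquad z(\pm1)=0,
\end{equation}
listed by increasing real part.

For $\sigma=1$, Rubinstein, Sternberg and Ma \cite{RSM} computed a phase
diagram in which, at large currents, a periodic phase (P) separates the normal
phase (N) from a stationary phase (S). Rubinstein, Sternberg and Zumbrun
\cite{RSZ} justified the transition from (N) to (P) by a center manifold
reduction. Their periodic solutions have amplitude of order
$(\Gamma-\Gamma_1(I))^{1/2}$ and exist for $\Gamma$ in an unquantified
neighborhood of $\Gamma_1(I)$. Certain nondegeneracy conditions, including the
one that yields phase slips, are checked numerically. A similar local analysis
for thin films is given in \cite{PRS}. Other rigorous work concerns the
stability of the normal state \cite{A1,AH}, the localization of stationary
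states under strong currents \cite{AHP}, and the existence of superconducting
stationary states in asymptotic regimes \cite{A2,ABGS1,ABGS2}. As far as we
know, the following questions have been studied only numerically.
\begin{enumerate}
\item How far above the curve $\Gamma_1(I)$ do periodic states exist?
\item Where does the (S) phase begin, and why is no stationary state observed
between it and the (N) phase?
\item Where do the phase slips occur once the amplitude is no longer small?
\end{enumerate}

The answers are best expressed through the half-length of the wire in
coherence lengths and the reduced current,
\[
L=\Gamma^{1/2},\qquad J=I\,\Gamma^{-3/2}.
\]
Let $-a_1>-a_2>\cdots$ be the zeros of the Airy function. Two currents matter:
\[
J_d=\frac{2}{3\sqrt3}=0.3849\ldots,\qquad
J_N=\sigma\Big(\frac2{a_1}\Big)^{3/2}=(0.7911\ldots)\,\sigma .
\]
The first is the depairing current, the largest that a uniform superconductor
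can carry. The second is the current below which the normal state of a long
wire is unstable. We prove the following for every $\sigma>0$ and $\e>0$.
\begin{itemize}
\item[(P)] If $L$ is large, $J\ge J_d+\e$ and the normal state is unstable,
there is a PT-symmetric periodic solution (Theorem \ref{thmP}). Its only
interior zeros are one phase slip at $x=0$ in each half period
(Theorem \ref{thmPSC}). If also $J\le J_N-\e$, its amplitude is bounded below
independently of $L$, and all stationary states are linearly unstable
(Theorem \ref{thmU}).
\item[(S)] If $L>\pi\sqrt{3/8}$ and $J\le\min\{1,2\sigma\}J_d$, there is a
PT-symmetric stationary state that is superconducting along the whole wire
(Theorem \ref{thmS}).
\end{itemize}
In particular, for $\sigma=1$ and all large $I$, a periodic state exists
whenever
\[
\Gamma_1(I)<\Gamma\le1.88\,I^{2/3},\qquad\text{where }
\Gamma_1(I)\sim(1.169\ldots)\,I^{2/3},
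\]
and an (S) state exists whenever $\Gamma\ge1.89\,I^{2/3}$. The interval
$(J_d,J_N)$ is nonempty exactly when $1/\sigma<2.055\ldots$. This agrees with
the simulations of Kallush and Berger \cite{KaB}, who found that (P) ceases to
separate (N) from (S) at a value of $1/\sigma$ which they extrapolated to be
about $2.13$.

Section 2 collects facts about the stationary equations, and Section 3 treats
stationary states of the wire. In Section 4 we construct a superconducting
layer at a normal contact. In Section 5 we join this layer to its mirror
image, which rotates at the opposite frequency, to obtain the periodic state.
Section 6 locates its zeros. The picture of two layers separated by a nearly
normal region is known from the experiments and modeling in \cite{Ver}.

The main difficulty lies in Section 4. The layer is not small and has no
variational characterization. It also cannot simply be continued from onset,
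since a branch may be lost when the layer detaches from the contact and becomes
a localized solution on the line. Such solutions are the critical nuclei of
\cite{IK,DBDF}, and we do not know for which currents they exist. We use them
as a dichotomy. If there is no nucleus, PT-symmetry makes a shooting angle
single valued, and the instability of the normal state forces it through a
multiple of $\pi$. If there is a nucleus, a spiral of Shilnikov type produces
layers close to it.

We do not prove that the (P) and (S) states constructed here are stable. Our
lower bound on $L$ is not explicit and may deteriorate as $\e\to0$.

\section{The stationary equations and the normal state}

We measure $x,t,\psi,\phi$ in units of
$\Gamma^{-1/2},\Gamma^{-1},\Gamma^{1/2},\Gamma$ and eliminate $\phi$. With
$u=1/\sigma$, $E=uJ$ and $j[\psi]=\im(\bar\psi\psi_x)$, the system becomes
\begin{equation}\label{pde}
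\begin{gathered}
\psi_t=\psi_{xx}+(1+iEx)\psi+\cN[\psi],\qquad \psi(\pm L,t)=0,\\
\cN[\psi]=-|\psi|^2\psi-iu\,\psi\int_0^xj[\psi]\,dx' .
\end{gathered}
\end{equation}
Throughout, $\sigma$ is fixed, and $c,C$ are positive constants independent of
$L$. For a stationary state $e^{i\Omega t}v$ we put $\om=-\phi-\Omega$,
$j=j[v]$ and $\rho=|v|^2$. Then
\begin{equation}\label{ode}
v''+(1-|v|^2+i\om)v=0,\qquad \om'=u(J-j),
\end{equation}
and consequently
\begin{equation}\label{ids}
j'=-\om\rho,\qquad \om''=u\rho\,\om,\qquad \rho''=2|v'|^2+2(\rho-1)\rho .
\end{equation}
System \eqref{ode} is invariant under translations, changes of phase and the
reflection $(v,\om)\mapsto(v^\da,-\om(-\,\cdot))$. By the second identity in
\eqref{ids}, $\om$ has at most one zero, which is simple, unless
$\om\equiv0$.

From the description of the spectrum of \eqref{eig} in
\cite[Theorem 1.1]{Shk} we need only that, as $I\to\infty$,
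\begin{equation}\label{spec}
\lambda_2=\bar\lambda_1,\qquad
\re\lambda_1\sim\tfrac12a_1(uI)^{2/3},\qquad
\re\lambda_3\sim\tfrac12a_2(uI)^{2/3}.
\end{equation}

The hypothesis $J>J_d$ enters only through the next lemma.

\begin{lemma}\label{field}
Let $J$ range over a compact subset of $(J_d,\infty)$. There are
$c,\Lambda_0>0$ with the following property. Suppose a solution of \eqref{ode}
has $\om(x_0)=0$, and satisfies $|v|\le1$ and $0\le j\le J$ on an interval of
length $\Lambda_0$ with endpoint $x_0$. Then $\om'\ge c$ everywhere.
\end{lemma}

\begin{proof}
By \eqref{ids}, $\om'$ is smallest at $x_0$. If the lemma fails, then after
translation and reflection there are solutions on intervals $[-\Lambda,0]$,
with $\Lambda\to\infty$, such that $\om(0)=0$ and $\om'(0)\to0$. Since
$|\om|\le E|x|$, they are locally bounded in $C^2$. A subsequence converges to
a solution on $(-\infty,0]$ with $\om(0)=\om'(0)=0$, so that $\om\equiv0$ and
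$j\equiv J$. Its modulus $f\in(0,1]$ satisfies
\[
f''=f^{-3}\big(J^2-f^4(1-f^2)\big)\ge J^2-J_d^2>0,
\]
which is impossible for a bounded function on a half-line.
\end{proof}

We also need a standard Liouville--Green estimate.

\begin{lemma}\label{LG}
Given $K$, there are $P_0$ and $C$ with the following property. Let
$z\not\equiv0$ solve $z''=(iP+\beta)z$ on an interval with left endpoint
$x_*$, where $P\ge P_0$ is real and $|\beta|+|P'|\le K$. Suppose that
$z(x_*)=0$, or that $x_*=-\infty$ and $z\in H^1$. Then, for $x\ge x_*+1$,
\[
z(x)\neq0,\qquad \big|z'/z-e^{i\pi/4}\sqrt{P}\,\big|\le CP^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $w=z'/z$ and $\mu=e^{i\pi/4}\sqrt P$. The identity
\begin{equation}\label{energy}
z'\bar z=\int_{x_*}^x\big(|z'|^2+(iP+\beta)|z|^2\big)
\end{equation}
shows that $\re(\bar\mu z'\bar z)>0$. Hence $z\ne0$, and
$\zeta=(w-\mu)/(w+\mu)$ has $|\zeta|<1$. The Riccati equation for $w$ gives
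\[
\zeta'=-2\mu\zeta+\frac{\beta(1-\zeta)^2-\mu'(1-\zeta^2)}{2\mu}
=-2\mu\zeta+O(P^{-1/2}).
\]
Integrating over $[x-1,x]$ yields $|\zeta(x)|\le C/P(x)$, which is the claim.
\end{proof}

\section{The (S) state and the depairing current}

Below the depairing current, a maximum principle controls the gradient of the
phase.

\begin{theorem}\label{thmS}
Let $L>\pi\sqrt{3/8}$ and $0<J\le\min\{1,2\sigma\}J_d$. Then \eqref{pde} has a
time-independent PT-symmetric solution $v=f\exp(i\int_0^xq)$ with
$0\le q\le1/\sqrt3$ and $f\ge f_*$. Here $f_*$ is the positive solution of
$f''+(\frac23-f^2)f=0$, $f(\pm L)=0$.
\end{theorem}

The function $f_*$ exists because $(\pi/2L)^2<2/3$, and $f_*^2\to2/3$ away
from the contacts as $L\to\infty$.

\begin{proof}
In this proof constants may depend on $L$. Let $q_d=1/\sqrt3$, and let
$\mathcal K$ be the set of even continuous functions $q$ with $0\le q\le q_d$.
For $q\in\mathcal K$ the logistic equation
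\[
f''+(1-q^2-f^2)f=0,\qquad f(\pm L)=0,
\]
has a unique positive solution. It is even, depends continuously on $q$, and
satisfies $f_*\le f\le1$. With $d=L-|x|$ we therefore have $cd\le f\le Cd$ and
$|f'|\le C$.

Let $\om$ be the odd solution of $\om''=uf^2\om$ with $\om'(L)=E$, and put
$j=J-\sigma\om'$. Then $0\le j<J$, $j(\pm L)=0$ and $j'=-\om f^2$, so
$j\le Cd^3$. It follows that $\mathcal Tq:=j/f^2$ vanishes at $\pm L$ and has
a uniformly bounded derivative. By Schauder's theorem the map
\[
q\mapsto s\,\mathcal Tq,\qquad s=\min\{1,\ q_d/\max\mathcal Tq\},
\]
has a fixed point in $\mathcal K$. Then $v=f\exp(i\int_0^xq)$ and $s\om$ solve
\eqref{ode} with current $sJ$.

Suppose that $s<1$. Then $q$ has an interior maximum equal to $q_d$. With
$p=f'/f$ we have $q'=-2pq-s\om$ and $p'=q^2-p^2-1+f^2$. At the maximum,
\[
0\ge q''=2q(1-q^2+p^2-f^2)-u(sJ-f^2q).
\]
Since $q_d(1-q_d^2)=J_d$ and $0\le f^2q\le sJ$, this gives
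\[
2J_d\le2f^2q+u(sJ-f^2q)\le\max\{2,u\}\,sJ<2J_d .
\]
Hence $s=1$.
\end{proof}

Above the depairing current a stationary state cannot reach both contacts, and
the contact that it misses makes it unstable. For related localization results
see \cite{AHP}.

\begin{theorem}\label{thmU}
For every $\e>0$ there are $C$ and $L_0$ such that the following holds when
$L\ge L_0$ and $J_d+\e\le J\le J_N-\e$. Every stationary state of \eqref{pde}
satisfies $\int|x-x_0||v|^2\le C$ for some $x_0$, and its linearization has an
eigenvalue with positive real part.
\end{theorem}

\begin{proof}
The normal state is covered by \eqref{spec}, so let $v\not\equiv0$. By
\eqref{ids}, $|v|\le1$. Since $j(\pm L)=0$, the function $\om$ has a zero
$x_0$, and since $\om'(\pm L)=E$, it is increasing. Thus $0\le j<J$. By
reflection we may take $x_0\le0$. Lemma \ref{field} gives $c\le\om'\le E$.
From $\int|\om|\rho=2j(x_0)$ and $\int|v'|^2\le\int\rho$ we obtain
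\[
\int|x-x_0||v|^2+\|v\|_{H^1}^2\le C .
\]
Testing \eqref{ode} against a cutoff times $\bar v$ shows that $v\to0$ in
$H^1$ on intervals of fixed length that recede from $x_0$. On such intervals
$\om'\to E$ in $L^1$.

In the rotating frame, the complexified linearization acts on
$\Xi=(\xi,\eta)$, with Dirichlet conditions, by
\[
\mathcal L\Xi=\big(\xi''+(1+i\om)\xi,\ \eta''+(1-i\om)\eta\big)+\mathcal B\Xi,
\]
where
\[
|\mathcal B\Xi|\le C|v|\Big(|\Xi|+\int_{-L}^L\big(|v||\Xi'|+|v'||\Xi|\big)\Big).
\]
It has compact resolvent. Suppose there is a sequence of states, with
$L\to\infty$ and $J$ convergent, that have no unstable eigenvalue. Put
$m=\om(L)$, so that $m\to\infty$, and let $x_1$ minimize $|\om+m|$.

Near $x=L$ the operator $\partial^2+1+i(\om-m)$ converges to
$A=\partial_y^2+1+iEy$ on $y<0$. Along a subsequence, either
$|\om(x_1)+m|\to\infty$, or $x_1$ recedes from $x_0$ and
$\partial^2+1-i(\om+m)$ converges near $x_1$ to an operator
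$\tilde A=\partial_y^2+1-i(Ey+\mathrm{const})$ on a line or half-line. Both
$A$ and $\tilde A$ have compact resolvent, so the union $\Sigma$ of their
spectra is discrete. (In the first case we omit $\tilde A$.) The operator $A$
has an Airy eigenfunction whose eigenvalue $z_1$ has real part
$1-\frac12a_1E^{2/3}>0$.

We claim that $(\mathcal L-im-z)^{-1}$ is uniformly bounded, for large $L$, on
compact sets of $z$ disjoint from $\Sigma$. Otherwise
$(\mathcal L-im-z)\Xi\to0$ in $L^2$ along a subsequence, with
$\|\Xi\|_{L^2}=1$ and $z\to z_\infty\notin\Sigma$. Testing against $\bar\Xi$
and taking real parts bounds $\Xi$ in $H^1$. Testing the two components
against $\tanh(\om\mp m)$ times their conjugates and taking imaginary parts
gives
\[
\int|\om-m||\xi|^2+\int|\om+m||\eta|^2\le C .
\]
So $\xi$ concentrates near $L$, and $\eta$ concentrates near $x_1$ or tends to
zero. Near these points $\mathcal B\Xi\to0$. In the limit we obtain an
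eigenfunction of $A$ or $\tilde A$ with eigenvalue $z_\infty$, a
contradiction.

Now take a circle about $z_1$ that lies in $\re z>0$ and avoids $\Sigma$. The
resolvent is uniformly bounded on it and analytic inside, hence uniformly
bounded at $z_1$. But truncations $\xi$ of the eigenfunction of $A$, placed at
$x=L$, make $(\mathcal L-im-z_1)(\xi,0)$ arbitrarily small. This contradiction
proves the theorem.
\end{proof}

\section{The superconducting layer at a normal contact}

We look for a solution of \eqref{ode} on a half-line $(-\infty,\ell]$ that
decays at $-\infty$ and vanishes at $\ell$. We need it in a form that survives
perturbation.

\subsection{Solutions that decay at minus infinity}
We place the origin where $\om=-M$, with $M$ large, and write $v=b\vp$ with
$\vp(0)=1$. Thus $b=0$ is the linear problem. For later use we allow a forcing
term and a finite left endpoint:
\begin{equation}\label{tail}
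\begin{gathered}
\vp''+(1-b^2|\vp|^2+i\om)\vp=g,\qquad \om=-M+Ey-ub^2\int_0^yj[\vp],\\
\vp(0)=1,\qquad\vp(-\Lambda)=0 .
\end{gathered}
\end{equation}
Let $\|\vp\|_M^2=\int_{-\Lambda}^0(M^{-1/2}|\vp'|^2+M^{1/2}|\vp|^2)$.

\begin{lemma}\label{taillem}
There are $C_0$ and $M_0$ such that, for $M\ge M_0$, $0<J\le2J_N$,
$0\le b\le1$, $1\le\Lambda\le\infty$ and $\|g\|_{L^2}\le1$, problem
\eqref{tail} has exactly one solution on $(-\Lambda,0)$ with
$\|\vp\|_M\le C_0$. It satisfies $E\int|y||\vp|^2\le C(M)$ and depends
continuously in $H^1$ on $(b,J,\Lambda,g)$. When $\Lambda=\infty$ and $g=0$,
it is real analytic in $(b,M)$, and every $H^1$ solution with $b|\vp|\le1$ and
$0\le\om'\le E$ coincides with it.
\end{lemma}

\begin{proof}
Consider first $\vp''+(\beta+i\om)\vp=h$ with the same boundary conditions,
where $\beta$ is real, $|\beta|\le1$, $\om(0)=-M$ and $0\le\om'\le E$. The
real and imaginary parts of the associated quadratic form add up to at least
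$\int(|\vp'|^2+(|\om|-1)|\vp|^2)$. Subtracting $(1+\sqrt M\,y)_+$ and applying
the Lax--Milgram lemma gives a unique solution, with
\[
\|\vp\|_M+M^{-1/4}\big\||\om|^{1/2}\vp\big\|_{L^2}
\le C_1\big(1+M^{-3/4}\|h\|_{L^2}\big).
\]
Since $\|\vp\|_\infty^2+\int|j[\vp]|\le2\|\vp\|_M^2$, the cubic terms in
\eqref{tail} have $L^2$ norm at most $CM^{-1/4}\|\vp\|_M^3$, with the
corresponding Lipschitz bound. For large $M$ we thus have a contraction on the
ball of radius $C_0=2C_1$. Continuity follows from uniqueness and compactness,
the tails being controlled by the weight $|y|$. Analyticity follows from the
implicit function theorem. For the last assertion, the linear estimate with
$\beta=1-b^2|\vp|^2$ and $h=0$ places the solution in the ball.
\end{proof}

From now on $J_d<J\le J_N$, and $M\ge M_0$ is fixed so large that $\om<0$ for
$y\le0$. Let $\vp_b,\om_b$ be the solution with $\Lambda=\infty$ and $g=0$,
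and put $v_b=b\vp_b$. By \eqref{ids}, $j[\vp_b]>0$ for $y\le0$ and $|v_b|<1$
for $y<0$.

We continue this solution to $y>0$ with $|v|^2$ replaced by $\min\{1,|v|^2\}$
in \eqref{ode}. This leaves the first two identities in \eqref{ids} unchanged,
and the third becomes $\rho''=2|v'|^2$ where $\rho\ge1$. Hence
\begin{equation}\label{escape}
\text{once $\rho\ge1$ and $\rho'\ge0$, the function $\rho$ stays convex and
nondecreasing,}
\end{equation}
and it is strictly convex there wherever $j\neq0$.

Put $F(b,\ell)=\vp_b(\ell)$. A \emph{cell} is a set
\[
Q=\{(b,\ell):\ b_1\le b\le b_2,\ \ell_-(b)\le\ell\le\ell_+(b)\},\qquad
0\le b_1<b_2<1,
\]
where $0<\ell_-<\ell_+$ are continuous, and $\vp_b$ exists with $|v_b|<1$ up
to $\ell_+(b)$. We call the cell \emph{essential} if $F$ has no zero on
$\partial Q$ and has nonzero winding number along it. An essential cell
contains a zero of $F$, and hence a layer.

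\begin{theorem}\label{layer}
Let $J_d<J\le J_N$. There is an essential cell with $b_1>0$, except possibly
when $J=J_N$. In the exceptional case there is a cell with $b_1=0$ such that
$F\ne0$ on its three closed sides other than $\{b=0\}$, and this cell is
essential for all $J<J_N$ sufficiently close to $J_N$.
\end{theorem}

To prepare for the proof, consider nonzero solutions of \eqref{ode} with
$|v|\le1$ and $0\le j\le J$. We call such a solution an \emph{arc} if it is
defined on $(-\infty,y_0]$ and $\om(y_0)=0$. We call it a \emph{nucleus} if it
is defined on $\R$ and $\om$ vanishes somewhere.

On an arc, $\om'\ge c$ by Lemma \ref{field} and $\int|\om|\rho\le J$. Hence
$v\in L^2$, and then $v\in H^1$ by the equation. Moreover $j>0$, and $|v|<1$
for $y<y_0$ by \eqref{ids}. By Lemma \ref{taillem}, after a translation and a
change of phase the arc is $v_b$ for some $b\in(0,1)$, and $y_0\le M/c$. A
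nucleus consists of an arc and a reflected arc.

Let $B$ be the set of $b\in[0,1]$ for which $\om_b$ has a zero $y_0(b)$ and
$|v_b(y_0)|\le1$. For such $b$, the current $j$ increases up to $y_0$, where
$\om'>0$, so that $0\le j<J$. Together with \eqref{escape}, this shows that
the nonzero elements of $B$ correspond exactly to the arcs. The bound on $y_0$
implies that $B$ is closed. It contains $0$ but not $1$. Since the zero of
$\om_b$ is simple, $y_0$ is continuous, and every $b\in B$ with $|v_b(y_0)|<1$
is interior to $B$ relative to $[0,1]$.

\subsection{Proof of Theorem \ref{layer} when there is no nucleus}
For $0\le\gamma\le1$, the solution of $z''+(\gamma+iEy)z=0$ that decays at
$-\infty$ is
\[
A_\gamma(y)=\Ai\big(-e^{i\pi/6}E^{1/3}(y-i\gamma/E)\big).
\]
It is unbounded as $y\to+\infty$, and $\vp_0$ is a multiple of a translate of
$A_1$.

\emph{Step 1. We have $\re(A_\gamma'/A_\gamma)(0)>0$ for all $\gamma$, and
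$\re(\vp_b'/\vp_b)(y_0)>0$ for all $b\in B$.}
If the first quantity vanished, $A_\gamma$ would be a multiple of
$A_\gamma^\da$ and hence bounded. It is positive for $\gamma=0$ because
$|A_0|^2$ is convex, and so it is positive for all $\gamma$. The second
quantity does not vanish for $b>0$, since reflection about $y_0$ would then
produce a nucleus. At the right endpoint of each component of $B$ we have
$|v_b(y_0)|=1$, so the quantity is nonnegative there. It is therefore positive
throughout $B$.

\emph{Step 2. The exit angle.}
Consider, for $y\ge0$, the initial value problem
\begin{gather*}
z''+\big(\gamma-\min\{1,r|z|^2\}+i\om\big)z=0,\qquad \om'=u(J-rj[z]),\\
z(0)=1,\qquad z'(0)=p+iq,\qquad\om(0)=0,
\end{gather*}
with parameters in the set
\[
D=\big\{p\ge0,\ q\ge0,\ rq<J,\
(\gamma,r)\in([0,1]\times\{0\})\cup(\{1\}\times[0,1])\big\}.
\]
Here $\om$ is increasing and convex, and $j[z]$ is strictly decreasing. The
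solution exists as long as $j[z]\ge0$, because then $\om'\le E$.

We claim that $j[z]$ reaches zero at a finite \emph{exit point}. Otherwise
$\int_0^\infty\om|z|^2\le q$, so $z\in L^2$, and $r|z|^2\le1$ by
\eqref{escape}. Then $\sqrt r\,z^\da$ is an arc if $r>0$, and $z^\da$ is a
multiple of $A_\gamma$ if $r=0$. Its logarithmic derivative at $0$ has real
part $-p\le0$, contrary to Step 1.

By strict monotonicity of $j[z]$, the exit point depends continuously on the
parameters. At this point $z$ and $z'$ are linearly dependent over $\R$, so
$z'/z=\cot\alpha$ defines a continuous map $\alpha:D\to\R/\pi\mathbb Z$. The
set $D$ is contractible, as one sees by decreasing $q$ to $0$. We may
therefore regard $\alpha$ as real valued, with
$\alpha=\operatorname{arccot}p\in(0,\pi/2]$ when $q=0$. On each of the
connected faces $\{\gamma=0\}$ and $\{r=1\}$, the function $|z|^2$ is convex
and nondecreasing. Thus $0\le\cot\alpha<\infty$ there, and
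\begin{equation}\label{faces}
0<\alpha\le\pi/2\qquad\text{if $\gamma=0$ or $r=1$.}
\end{equation}

\emph{Step 3. A path between the two faces.}
We first let $\gamma$ increase from $0$ to $1$, with $r=0$ and
$p+iq=(A_\gamma'/A_\gamma)(0)$. Then we let $b$ run through the component
$[0,b^+]$ of $B$, with $\gamma=1$, $r=|v_b(y_0)|^2$ and
$p+iq=(\vp_b'/\vp_b)(y_0)$. By Step 1 this is a continuous path in $D$. It
starts on $\{\gamma=0\}$ and ends on $\{r=1\}$.

On the first part of the path, $\alpha\in\pi\mathbb Z$ exactly when $A_\gamma$
has a real zero. This happens for $\gamma=\gamma_n=\frac12a_nE^{2/3}$, at
$s_n=\frac{\sqrt3}2a_nE^{-1/3}>0$. Nearby, $T=A_\gamma/A_\gamma'$ is an
analytic function of $\zeta=y-s_n-i(\gamma-\gamma_n)/E$, with $T(0)=0$ and
\[
dT/d\zeta=1+(\gamma_n+iEs_n+iE\zeta)T^2 .
\]
Hence $\zeta=T-\frac13(\gamma_n+iEs_n)T^3+O(T^4)$. At the exit point
$T=\tan\alpha$, and taking imaginary parts gives
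\begin{equation}\label{cross}
\gamma-\gamma_n=\tfrac13E^2s_n\tan^3\alpha+O(\tan^4\alpha).
\end{equation}
So $\alpha$ crosses each multiple of $\pi$ upward. Now $\gamma_1<1$ if
$J<J_N$, and $\gamma_1=1$ if $J=J_N$. Write $\alpha(b)$ for the angle on the
second part of the path. By \eqref{faces},
\[
\alpha(0)>\pi\ \text{ if }J<J_N,\qquad\alpha(0)=\pi\ \text{ if }J=J_N,\qquad
\alpha(b^+)\le\pi/2 .
\]

\emph{Step 4. The cell.}
Let $\eta>0$ be small, with $\eta<\alpha(0)-\pi$ if $J<J_N$. Let $b_2$ be the
first $b$ with $\alpha(b)=\pi-\eta$. Let $b_1$ be the last $b<b_2$ with
$\alpha(b)=\pi+\eta$. If there is none, which requires $J=J_N$, put $b_1=0$.

Denote the exit point of $\vp_b$ by $y_1(b)$. When $\alpha(b)=\pi$ we have
$v_b(y_1)=0$, so $|v_b|<1$ up to $y_1$ by \eqref{escape}. By compactness, the
same bound holds for all $b\in[b_1,b_2]$ if $\eta$ is small. Also
$\vp_b'(y_1)\ne0$ for these $b$. Hence, for small $\kappa$,
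\[
Q=\{b_1\le b\le b_2,\ |\ell-y_1(b)|\le\kappa\}
\]
is a cell on which $\vp_b'(\ell)\neq0$. The imaginary part of
$T=\vp_b(\ell)/\vp_b'(\ell)$ is $-j[\vp_b]/|\vp_b'|^2$, which has the sign of
$\ell-y_1(b)$. Thus $T$ is real at just two points of $\partial Q$, where it
equals $\tan\alpha(b_1)$ and $\tan\alpha(b_2)$. If $b_1>0$, these values have
opposite signs. Then $T$, and with it $F$, has winding number $\pm1$.

If $b_1=0$, keep $Q$ fixed and decrease $J$ slightly. On the three closed
sides other than $\{b=0\}$, $T$ still avoids $[0,\infty)$, and $\im T$ keeps
its signs at the corners. On $\{b=0\}$, $T$ is real only at the exit point,
where it is now positive by \eqref{cross}. So the winding number is again
$\pm1$.\qed

\subsection{Proof of Theorem \ref{layer} when there is a nucleus}
The bound on $y_0$ shows that the set of $b$ for which $v_b$ is a nucleus is
closed in $(0,1]$. Let $b_0<1$ be its largest element. Then $|v_{b_0}|<1$, and
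$v_{b_0}$ decays exponentially by Lemma \ref{LG}. Let $Y$ be large. Below,
$o(1)$ denotes a quantity that is uniformly as small as we wish if $Y$ is
large and then $b$ is close enough to $b_0$.

The reflected form of Lemma \ref{taillem} gives a decaying solution
$(z,\tilde\om)$ of \eqref{ode} on $[Y,\infty)$ with $z(Y)=v_b(Y)$ and
$\tilde\om(Y)=\om_b(Y)$. The defect
\[
d=d(b)=z(Y)\big(v_b'(Y)-z'(Y)\big)
\]
is real analytic in $b$ and vanishes at $b_0$. It is nonzero for $b>b_0$,
since otherwise $v_b$ would be a nucleus. Hence $\arg d(b)$ has a limit as
$b\downarrow b_0$.

We have $\tilde\om=Ey+O(1)$, so Lemma \ref{LG} gives
$z'/z=-(1+o(1))e^{-i\pi/4}\sqrt{Ey}$. Using the equation for $z$, we find that
$G=-d/(2zz')$ satisfies
\begin{equation}\label{G}
G'=(1+o(1))\,d\,z^{-2},\qquad G'/G=(1+o(1))(1-i)\sqrt{2Ey}.
\end{equation}
Thus $|G|$ increases from $|G(Y)|=o(1)$ to infinity, and
$d\arg G/d\log|G|=-1+o(1)$.

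Put $m=v_b/z$. Then $m(Y)=1$, $z^2m'=d$ at $Y$, and
\[
(z^2m')'=z^2m\Big(|z|^2(|m|^2-1)+iu\int_Y^y\big(j[v_b]-j[z]\big)\Big),
\]
where $j[v_b]-j[z]=(|m|^2-1)j[z]+|z|^2\im(\bar mm')$. Consider an interval
starting at $Y$ on which $|G|\le2$ and $|z^2m'-d|\le|d|/10$. There
$|m'|\le2|G|'$, and so
\[
|m-1|\le2|G|\le\min\{4,\ 2|d||z|^{-2}\}.
\]
In particular $|v_b|\le5|z|<1$. It follows that
$|(z^2m')'|\le C|d|y^{3/2}|z|^2$, and the integral of this bound over
$[Y,\infty)$ is $o(1)|d|$. By continuation, $z^2m'=(1+o(1))d$ as long as
$|G|\le2$. Hence, by \eqref{G},
\begin{equation}\label{m}
m=1+G+o(1)\qquad\text{where }|G|\le2 .
\end{equation}

Let $\Theta(b)$ be a continuous branch of $\arg G$ at the point where $|G|=1$.
Then
\[
\Theta(b)=\arg G(Y)-(1+o(1))\log\frac1{|G(Y)|}\longrightarrow-\infty
\qquad\text{as }b\downarrow b_0 .
\]
Choose $b_0<b_1<b_2$ such that $\Theta(b_1)$ and $\Theta(b_2)$ are distinct
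multiples of $2\pi$, and let $Q=\{b_1\le b\le b_2,\ \frac12\le|G|\le2\}$. On
the sides $b=b_1$ and $b=b_2$ we have $\re G>0$, because $\log2<\pi/2$. Hence
$|1+G|\ge\frac12$ on $\partial Q$, and $1+G$ lies in the right half-plane
except on the side $|G|=2$. Along that side it winds with $G$. Its winding
number along $\partial Q$ is therefore
$\pm(\Theta(b_2)-\Theta(b_1))/2\pi\neq0$. By \eqref{m}, and since $z\ne0$ on
$Q$, the function $F=zm/b$ has the same winding number.\qed

\section{The (P) state far from bifurcation}

A layer at the right contact rotates at a frequency close to $EL$, and its
mirror image rotates at the opposite frequency. Their interaction generates
higher harmonics, but none of these is resonant inside the wire.

\begin{theorem}\label{thmP}
For every $\sigma>0$ and $\e>0$ there are $L_0$ and $C$ with the following
property. Suppose that $L\ge L_0$, $J\ge J_d+\e$, and the normal state is
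linearly unstable. Then \eqref{pde} has a PT-symmetric solution of minimal
period $2\pi/\Omega$, with
\[
\psi(x,t+\pi/\Omega)=-\psi(x,t),\qquad|\Omega-EL|\le C .
\]
If also $J\le J_N-\e$, then $\max_x|\psi(x,t)|\ge1/C$ for all $t$.
\end{theorem}

\begin{proof}
By \eqref{spec}, instability implies $J\le J_N+o(1)$ as $L\to\infty$. By
compactness it suffices to fix $J_0\in(J_d,J_N]$ and to treat $J$ near $J_0$
and $L$ large. Let $Q$ be the cell that Theorem \ref{layer} provides for
$J_0$.

\emph{Step 1. The ansatz.}
Let $(b,\ell)\in Q$ and $x_0=L-\ell$, and let $g\in L^2(-L,L)$ be small. Solve
\eqref{tail} in the variable $y=x-x_0$ with $\Lambda=L+x_0$. Continue the
solution to $y=\ell$ as an initial value problem, and put $V(x)=\vp(x-x_0)$.
By Lemma \ref{taillem} and continuous dependence, $V$ is well defined and
continuous in $(b,\ell,g)$, and
\begin{equation}\label{conv}
V(L)\to F(b,\ell)\ \text{ uniformly on $Q$ as }J\to J_0,\ L\to\infty,\
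\|g\|_{L^2}\to0 .
\end{equation}
Moreover $\|V\|_{H^1}^2+\int(L-x)|V|^2\le C$, whence
\begin{equation}\label{small}
\|V\|_{L^2(-L,0)}+\|V\|_{L^\infty(-L,0)}\le CL^{-1/4}.
\end{equation}
Define
\[
\Omega=Ex_0+M-ub^2\int_0^{x_0}j[V]=EL+O(1).
\]
Then \eqref{tail} becomes $V''+(1+i(Ex-\Omega))V+b^2\cN[V]=g$, with
$V(-L)=0$. We seek $\psi=b\Psi$, where
\[
\Psi=\sum_{n\ \mathrm{odd}}\Psi_ne^{in\Omega t},\qquad
\Psi_{-n}=\Psi_n^\da,\qquad\Psi_1=V,\qquad\Psi_n=R_n\ \ (n\ge3).
\]
Here $R_n\in H_0^1$, and we use the norm $\|R\|=\sum\|R_n\|_{H^1}$. Write
$\cN[\Psi]=\sum_{n\ \mathrm{odd}}\cN_ne^{in\Omega t}$. Since $\Psi$ is
PT-symmetric, $\cN_{-n}=\cN_n^\da$. Thus \eqref{pde} holds provided that
\begin{equation}\label{system}
\begin{gathered}
V(L)=0,\qquad g=b^2(\cN[V]-\cN_1),\\
R_n''+(1+i(Ex-n\Omega))R_n=-b^2\cN_n\qquad(n\ge3).
\end{gathered}
\end{equation}
Inverting the Dirichlet operators in the last line, we write this system as
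$V(L)=0$, $(g,R)=K(b,\ell,g,R)$. We consider it on $Q\times\overline U$, where
\[
U=\{\|g\|_{L^2}<L^{-1/8},\ \|R\|<L^{-1/4}\}.
\]

\emph{Step 2. Estimates.}
We have $\cN[f]=\cN(f,f,f)$, where
\[
\cN(f_1,f_2,f_3)=-f_1\bar f_2f_3-\frac u2f_3\int_0^x(f_1'\bar f_2-f_1\bar f_2').
\]
This form is bounded on $H^1$ uniformly in $L$, so $\sum\|\cN_n\|_{H^1}\le C$.
For $n\ge3$ and $L$ large, $n\Omega-Ex\ge nEL/2$ throughout the wire. The real
and imaginary parts of the energy identity then show that the Dirichlet
inverse in \eqref{system} has norm at most $C(nL)^{-1/2}$ from $L^2$ to $H^1$.
Hence the second component of $K$ has norm at most $CL^{-1/2}$.

Apart from terms that contain $R$, whose total norm is at most $C\|R\|$, the
difference $\cN_1-\cN[V]$ consists of
\[
\cN(V^\da,V^\da,V)+\cN(V,V^\da,V^\da).
\]
On $(0,L)$ both terms are $O(L^{-1/4})$ in $L^2$, by \eqref{small} applied to
$V^\da$. On $(-L,0)$ the same follows from \eqref{small} applied to $V$, after
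an integration by parts in the integral containing $V'$. So the first
component of $K$ has norm at most $CL^{-1/4}$, and $K$ takes its values in $U$
when $L$ is large.

The map $K$ is continuous. It is also compact: its first component is bounded
in $H^1$, each harmonic of the second is bounded in $H^2$, and the factor
$n^{-1/2}$ controls the tail of the sum.

\emph{Step 3. The degree.}
Consider the homotopy
\begin{equation}\label{hom}
(b,\ell,g,R)\mapsto\big(V(L),\ (g,R)-sK(b,\ell,g,R)\big),\qquad0\le s\le1 .
\end{equation}
It has no zero with $(g,R)\in\partial U$. If it also has none with
$(b,\ell)\in\partial Q$, its Leray--Schauder degree can be computed at $s=0$.
The degree then equals the winding number $W(J,L)$ along $\partial Q$ of
$V(L)$ with $g=0$. If $Q$ is essential, \eqref{conv} shows that there are no
zeros over $\partial Q$ and that $W(J,L)\neq0$.

It remains to treat the exceptional case $J_0=J_N$, $b_1=0$. Fix $\delta>0$ so
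small that the following statements hold for $|J-J_N|\le\delta$ and $L$ large.
First, $V(L)\neq0$ on the three sides of $Q$ other than $\{b=0\}$. Second,
$\Gamma<\re\lambda_3$; this is possible by \eqref{spec}. Third,
$W(J_N-\delta,L)\ne0$; this is possible by Theorem \ref{layer} and
\eqref{conv}.

On the side $b=0$ we have $K=0$. A zero of \eqref{hom} there is thus an
eigenfunction of $\partial^2+1+iEx$ with eigenvalue $i\Omega$, which means
that $\Gamma=\re\lambda_n$ for some $n$. This cannot happen when the normal
state is unstable, since then $\re\lambda_1=\re\lambda_2<\Gamma<\re\lambda_3$.
So the degree is defined and equals $W(J,L)$. Now keep $I$ fixed and increase
$\Gamma$ until $J=J_N-\delta$. Along the way $L$ increases and the normal
state stays unstable, so $W$ remains defined and does not change. Hence
$W(J,L)\neq0$ in this case as well.

\emph{Step 4. Conclusion.}
We have found a solution of \eqref{system} with $(b,\ell)$ interior to $Q$, so
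that $b>b_1\ge0$. The function $\psi=b\Psi$ is continuous in $t$ with values
in $H_0^1$ and solves \eqref{pde}. It is smooth by parabolic regularity. By
\eqref{small},
\[
\psi(x_0,t)=b\big(e^{i\Omega t}+O(L^{-1/4})\big).
\]
Its first harmonic is nonzero, so the minimal period is $2\pi/\Omega$. The
lower bound on the amplitude follows because $[J_d+\e,J_N-\e]$ is covered by
finitely many neighborhoods whose cells have $b_1>0$.
\end{proof}

\begin{remark}
Since $W(J,L)\ne0$, the equation $V(L)=0$ also has a solution with $g=0$. Then
$be^{i\Omega t}V$ is a stationary state concentrated at one contact, and it is
not PT-symmetric. These states are the large amplitude counterparts of the
unstable asymmetric solutions of \cite{RSZ}. For $J\le J_N-\e$ they are
unstable by Theorem \ref{thmU}.
\end{remark}

\section{Phase slip centers}

The function $\psi(0,t)$ is real and changes sign in each half period, so
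phase slips certainly occur. To find all of them we must compare the harmonics
in the region where they are exponentially small.

\begin{theorem}\label{thmPSC}
If $L_0$ is large enough, the zeros in $(-L,L)\times\R$ of the solution
constructed in Theorem \ref{thmP} are exactly the points $(0,t_0+n\pi/\Omega)$,
$n\in\mathbb Z$, for some $t_0$. They are nondegenerate, and they all have the
same degree.
\end{theorem}

\begin{proof}
It suffices to consider a sequence with $L\to\infty$ along which $(J,b,\ell)$
converges, and by symmetry to consider $x\ge0$. Near the right contact $V$
converges in $C^1$ to some $\vp_b$ with $\vp_b(\ell)=0$. By \eqref{ids},
$j[\vp_b]$ first increases and then decreases, so it is positive for $y<\ell$.
Hence, for each fixed $\ell_*$,
\begin{equation}\label{lower}
|V(x)|\ge c(L-x)\qquad\text{on }[x_1,L],\quad x_1=L-\ell_* .
\end{equation}

\emph{Step 1. The harmonics are nearly decoupled.}
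Write
\[
-b^2\Big(|\Psi|^2+iu\int_0^xj[\Psi]\Big)=\sum_mH_me^{im\Omega t},\qquad
\delta=\sum_{m\ne0}\|H_m\|_\infty .
\]
Both $\delta$ and $\beta=-1-H_0$ are bounded. With $P_n=n\Omega-Ex$,
\begin{equation}\label{harm}
\Psi_n''=(iP_n+\beta)\Psi_n+h_n,\qquad h_n=-\sum_{m\ne0}H_m\Psi_{n-m}.
\end{equation}
Let $P_*$ be a large constant, and choose $\ell_*\ge1$ so that $P_1\ge P_*$ on
$[-L,x_1]$. Let $X$ solve $X''=(iP_1+\beta)X$ on this interval, with $X(-L)=0$
and $X(x_1)=V(x_1)$, and put $X=V$ on $[x_1,L]$. Define the even weight
\[
\Phi(x)=\int_{\min\{|x|,x_1\}}^{x_1}\sqrt{(P_1-P_*)/2}\,dx' .
\]
Then $\Phi(0)\ge cL^{3/2}$. Lemma \ref{LG}, \eqref{energy} and \eqref{lower}
give
\begin{equation}\label{X}
\begin{gathered}
\big|\log|X|+\Phi\big|\le C\sqrt L\ \text{ on }[0,x_1],\\
\|e^\Phi X\|_{L^2}\le e^{C\sqrt L},\qquad\|X\|_{H^1(-L,0)}\le e^{-cL^{3/2}} .
\end{gathered}
\end{equation}

Let $Z=\Psi-Xe^{i\Omega t}-X^\da e^{-i\Omega t}$. Its harmonics $Z_n$,
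$n\ge1$, solve \eqref{harm} with Dirichlet conditions, on $[-L,x_1]$ for $n=1$
and on $[-L,L]$ for $n\ge3$. The energy identity gives
$\sum\|Z_n\|_{H^1}\le CP_*^{-1/2}\delta$. Every term of $H_m$ with $m\neq0$
either contains $Z$ or pairs $X$ with $X^\da$. Hence
\[
\delta\le CP_*^{-1/2}\delta+C\|X\|_{H^1(-L,0)},
\]
with $C$ independent of $P_*$. Fixing $P_*$ large, we obtain
$\delta\le e^{-cL^{3/2}}$.

\emph{Step 2. A weighted estimate.}
We use Agmon's method. Put $S=e^\Phi Z_n$, test the equation for $Z_n$ against
$e^{2\Phi}\bar Z_n$, and add real and imaginary parts. This gives
\[
\int|S'+i\Phi'S|^2+\int\big(P_n-2\Phi'^2-2|\beta|\big)|S|^2
\le\sqrt2\,\|e^\Phi h_n\|_{L^2}\|S\|_{L^2}.
\]
By the choice of $\Phi$, $P_n-2\Phi'^2\ge P_*$ on the relevant interval. Since
$\big||S|'\big|\le|S'+i\Phi'S|$, it follows that
$\|S\|_{L^2}+\|S\|_\infty\le C\|e^\Phi h_n\|_{L^2}$. Moreover, by \eqref{X},
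\[
\sum\|e^\Phi h_n\|_{L^2}\le
C\delta\Big(e^{C\sqrt L}+\sum\|e^\Phi Z_n\|_{L^2}\Big).
\]
Summing over $n$, absorbing the last term and using \eqref{X} again, we find
\begin{equation}\label{Z}
|Z(x,t)|\le e^{-L}|X(x)|\qquad\text{for }0\le x\le x_1 .
\end{equation}

\emph{Step 3. The zeros.}
By Lemma \ref{LG}, $|X|$ increases on $[-x_1,x_1]$, with logarithmic
derivative at least $c\sqrt L$ on $[-1,1]$. Thus $|X^\da|\le(1-c)|X|$ for
$L^{-1/2}\le x\le x_1$, and by \eqref{Z} there are no zeros in this range.

On $[x_1,L]$ the function $\Psi-Ve^{i\Omega t}$ vanishes at $x=L$ and tends to
zero in $C^1$ with respect to $x$. Indeed, by \eqref{harm} and Step 1, both
$\sum\|R_n\|_{H^2}$ and $\|V\|_{H^2(-L,0)}$ tend to zero. By \eqref{lower}
there are no zeros in $[x_1,L)$.

Finally, put $\xi=x\sqrt{\Omega/2}$ and $\tau=\Omega t+\arg X(0)$. By
Lemma \ref{LG} and \eqref{Z},
\[
\frac{\Psi}{|X(0)|}\longrightarrow
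e^{i\tau+(1+i)\xi}+e^{-i\tau-(1-i)\xi}=2e^{i\xi}\cosh(\xi+i\tau)
\]
locally uniformly. In these variables the equation is
$\Psi_\tau=\frac12\Psi_{\xi\xi}+o(1)\Psi$, and interior parabolic estimates
show that the convergence holds in $C^1$. The limit has simple zeros, all of
the same degree, at $\xi=0$, $\tau\in\frac\pi2+\pi\mathbb Z$, and no others.
So $\Psi$ has exactly one zero near each of these points. It is nondegenerate
and has the same degree, and PT-symmetry forces it to lie on $x=0$.
\end{proof}

\begin{remark}
The voltage across the wire is $2EL+O(1)$, and the phase slips occur at the
rate $\Omega/\pi$. Up to a bounded error, the voltage is therefore $2\pi$
times the rate of phase slips, which is the Josephson relation.
\end{remark}

\end{document}
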